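# Zero-field magnetization resonance in a dipolar spin-1 Bose-Einstein condensate beyond the single mode approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within the single spatial mode approximation, the zero-field magnetization of a dipolar spin-1 condensate oscillates with a period that diverges at a critical tilt angle. Such a divergence involves arbitrarily long times, over which the neglected modes could remove it. Here we prove that it survives in the full three-dimensional Gross-Pitaevskii equations of a ferromagnetic condensate, for any repulsive contact interaction and a sufficiently weak dipolar interaction. At a resonant angle the magnetization stays near the intermediate axis forever. We obtain the leading shift of this angle from static spin and density susceptibilities, and evaluate it in closed form for an elongated cloud. For relaxed initial states the resonant angle is unique, and the logarithmic line shape holds with a uniformly small relative error at every detuning.

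## I. Introduction

The magnetic dipolar interaction ties the spin of a Bose-Einstein condensate (BEC) to the shape of the cloud [1,2]. In ultralow fields its nonsecular part changes the magnetization [3]. Under the single spatial mode approximation (SMA), a spin-1 condensate then behaves as a uniaxial or biaxial magnet [4,5]. Zhang, Yi, Chapman, and You solved the biaxial mean field dynamics and found a resonance, namely a divergent period at a critical initial tilt [6]. They asked whether this prediction holds beyond the SMA. Their simulations of one trap supported it, but showed a displaced peak, which they explained only qualitatively.

Later analytical work on dipolar magnetization switching also assumes a uniform spin direction [7]. Departures from the SMA have been studied for contact interactions, numerically and experimentally [8], and most recently in a Bogoliubov coupled-channel theory [9]. For scalar double wells, few-mode orbits have been justified rigorously over long but finite times [10]. Infinite-time thresholds are known for a scalar focusing equation [11], and there is an abstract theory of slow-fast systems [12]. To our knowledge, no previous work establishes the dipolar resonance beyond the SMA or calculates its position.

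In this paper, we do both, keeping all spatial modes. We also show that a suitable preparation gives a single resonant angle, and we determine the line shape all the way to its center. The proofs use averaging and approximate slow manifolds [12], the shooting principle of Ważewski [13], and control of the modes near a saddle by energy conservation, as in Ref. [11]. The shift comes from a quartic anisotropy, analogous to the one generated by noncollinear spins in magnetic nanoparticles [14].

Section II introduces the Hamiltonian and recalls the SMA solution. In Sec. III we state the results and derive the existence and position of the resonance. Section IV treats relaxed initial states, Sec. V evaluates the shift for large clouds, and Sec. VI concludes.

## II. System Hamiltonian

We set $\hbar=M=1$ and normalize the spinor $\psi$ to one. Let $n=\psi^\dagger\psi$, $\mathbf S=\psi^\dagger\mathbf F\psi$, and $\mathbf f=\int\mathbf S$, with $\mathbf F$ the spin-1 matrices. The energy per atom in the trap $V=\frac12\sum_i\omega_i^2x_i^2$ is

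$$
E=\int\Big[\tfrac12|\nabla\psi|^2+Vn+\tfrac g2n^2+\tfrac\gamma2(n^2-S^2)\Big]+\epsilon D,\qquad D=\tfrac12\int\mathbf S\cdot U\mathbf S. \tag{1}
$$

For $N$ atoms, $g=N(c_0+c_2)>0$, $\gamma=-Nc_2$, and $\epsilon=Nc_d$, where $c_0$, $c_2$, and $c_d$ are the spin-independent, spin-exchange, and dipolar coefficients. The operator $U$ is convolution with $(\delta_{ij}-3\hat r_i\hat r_j)/r^3$. Its Fourier multiplier $4\pi(\hat k_i\hat k_j-\delta_{ij}/3)$ is bounded. The Gross-Pitaevskii (GP) equations $i\partial_t\psi=\delta E/\delta\psi^\dagger$ are those simulated in Ref. [6].

We assume $3\epsilon\le\gamma\le\gamma_{\max}$, with $\gamma_{\max}$ arbitrary. The first inequality holds for $^{87}$Rb, where $\epsilon/\gamma\approx0.09$. In the Cartesian spin basis,

$$
\mathbf S=-i\bar\psi\times\psi,\qquad n^2-S^2=|\Theta|^2,\qquad\Theta=\psi\cdot\psi. \tag{2}
$$

We use the norm $\|\psi\|^2=\int[|\nabla\psi|^2+(1+r^2)|\psi|^2]$ of the energy space $\Sigma$, and write $\|\cdot\|_p$ for $L^p$ norms. The required regularity of the GP flow is given in the Appendix.

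Let $\phi>0$ be the scalar GP ground state for the coupling $g$ [15], with energy $e_0$, chemical potential $\mu$, and density $\rho=\phi^2$. Define

$$
L=-\tfrac12\nabla^2+V+g\rho-\mu,\qquad L_d=\Pi(L+2g\rho)\Pi,
$$

where $\Pi$ projects out $\phi$. The spectrum of $L$ is discrete and $L\phi=0$, so $\langle w,Lw\rangle\ge\|w\|^2/C$ for $w\perp\phi$. The inverses $L^{-1}$ and $L_d^{-1}$ are understood to include $\Pi$. They are bounded from the dual space $\Sigma^*$ to $\Sigma$.

A cloud polarized along a unit vector $\mathbf m$ produces the field $\epsilon G\mathbf m$, where $G_{ij}(\mathbf r)=U_{ij}\rho$. By reflection symmetry, $D=\sum_ia_if_i^2$ when $\mathbf S=\rho\mathbf f$, with

$$
a_i=\tfrac12\int\rho\,G_{ii}=2\pi(\mathcal N_i-\tfrac13)\|\rho\|_2^2.
$$

The demagnetizing factors $\mathcal N_i$ are nonnegative and sum to one. We consider any biaxial cloud and label the axes so that $a_x<a_y<a_z$. Then $\mathcal N_y\le\frac12$ and $a_y\le\frac\pi3\|\rho\|_2^2$. The anisotropic energy of Ref. [6] is

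$$
\epsilon h(\mathbf f)=A_xf_x^2+A_zf_z^2,\qquad A_{x,z}=\epsilon(a_{x,z}-a_y). \tag{3}
$$

Under the SMA, $\dot{\mathbf f}=\epsilon\nabla h\times\mathbf f$. We introduce

$$
\cos^2\theta_0=\frac{A_x}{A_x-A_z},\qquad\lambda=2\sqrt{-A_xA_z},\qquad p,q=\frac{f_x}{2\sin\theta_0}\pm\frac{f_z}{2\cos\theta_0}.
$$

Note that $\lambda\propto\epsilon$. With a prime for the derivative in $\tau=\lambda t$, the SMA equations are

$$
p'=-f_yp,\qquad q'=f_yq,\qquad f_y'=p^2-q^2. \tag{4}
$$

The initial direction $\mathbf m_\theta=(\sin\theta,0,\cos\theta)$ gives $p_0,q_0=\sin(\theta\pm\theta_0)/\sin2\theta_0$ and $p'^2=(p_0^2-p^2)(p^2-q_0^2)$. The period [6] is therefore

$$
T_0(\theta)=\frac{2K(1-q_0^2/p_0^2)}{\lambda p_0}=\frac2\lambda\,[1+O(|\theta-\theta_0|)]\ln\frac{4\sin2\theta_0}{|\theta-\theta_0|}, \tag{5}
$$

where $K$ is the complete elliptic integral and the last form applies near $\theta_0$. At $\theta_0$ the spin follows the separatrix $q=0$, $p=\operatorname{sech}\tau$ to the saddle $\hat{\mathbf y}$.

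The full GP motion need not be exactly periodic. We define the period by the first return to the $x$-$z$ plane,

$$
T(\theta)=2\inf\{t>0:\ f_y(t)=0\}, \tag{6}
$$

which equals $T_0$ under the SMA.

Fix a closed interval $J\subset(0,\pi/2)$ with $\theta_0$ in its interior. We allow any family of initial states $\psi_\theta\in\Sigma$, continuous in $\theta\in J$, such that $\mathbf f(0)$ points along $\mathbf m_\theta$ and $\|\psi_\theta-\phi\,e(\mathbf m_\theta)\|\le C_0\epsilon$. Here $e(\mathbf m)$ is a unit spinor polarized along $\mathbf m$. This includes the sudden tilt of the polarized ground state used in Ref. [6].

Constants $C$ and symbols $O(\cdot)$ may depend on the trap, $g$, $\gamma_{\max}$, $J$, and $C_0$. They are independent of $\epsilon$, $\theta$, and time. They are also independent of $\gamma$, except in result (C) and its proof.

## III. Analytical results of magnetization resonance beyond SMA

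The response of the cloud to a field profile $b(\mathbf r)$ is measured by the spin and density susceptibilities

$$
\chi_s[b]=\tfrac12\langle\phi b,L^{-1}\phi b\rangle,\qquad\chi_d[b]=\langle\phi b,L_d^{-1}\phi b\rangle. \tag{7}
$$

They define a quartic anisotropy and a shifted angle,

$$
W(\mathbf m)=\chi_d[\mathbf m\cdot G\mathbf m]-\chi_s[\mathbf m\cdot G\mathbf m]+\sum_i\chi_s[(G\mathbf m)_i], \tag{8}
$$

$$
\theta_*=\theta_0-\frac{\epsilon^2}{\lambda}\big[W(\mathbf m_{\theta_0})-W(\hat{\mathbf y})\big]. \tag{9}
$$

Let $\delta=\epsilon^2/\sqrt\gamma$. There is an $\epsilon_0>0$ such that the following results hold for the full GP equations when $0<\epsilon\le\epsilon_0$.

**(A) Existence and position.** There is at least one angle $\theta_c\in J$ with $T(\theta_c)=\infty$. For every such angle, $T(\theta)\to\infty$ as $\theta\to\theta_c$, and

$$
\theta_c=\theta_*+O(\delta),\qquad|f_x(t)|+|f_z(t)|\le C(e^{-\lambda t/2}+\delta)\quad\text{for all }t\ge0. \tag{10}
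$$

**(B) Period.** If $|\theta-\theta_*|\ge C\delta$, then

$$
T(\theta)=[1+O(\epsilon)]\,T_0(\theta-\theta_*+\theta_0)+O\Big(\frac{\delta}{\lambda|\theta-\theta_*|}\Big). \tag{11}
$$

**(C) Uniqueness and line shape.** Fix $\gamma$, and allow $\epsilon_0$ to depend on it. For the relaxed initial states of Sec. IV, $\theta_c$ is unique, and for every other $\theta\in J$,

$$
T(\theta)=[1+O(\epsilon)]\,T_0(\theta-\theta_c+\theta_0). \tag{12}
$$

The error $\delta$ is $O(\epsilon^2)$ at fixed $\gamma$ and $O(\epsilon^{3/2})$ at fixed $c_d/|c_2|$. In both cases it is of higher order than the $O(\epsilon)$ shift in Eq. (9).

### A. Energy bound

Write $\psi=\phi\zeta+w$ with $\zeta=\int\phi\psi$, so that each component of $w$ is orthogonal to $\phi$. Let $\eta=\|w\|$ and $v=|\zeta\cdot\zeta|$. For $\eta\le1$, Eq. (2) and the embedding $\Sigma\subset L^4$ give

$$
\mathbf f=\zeta^\dagger\mathbf F\zeta+O(\eta^2),\qquad f^2=1-v^2+O(\eta^2),
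$$

$$
D=a_y(1-v^2)+h(\mathbf f)+O(\eta),\qquad\|\Theta\|_2^2\ge\tfrac34v^2\|\rho\|_2^2-C\eta^2.
$$

We insert these into the exact identity

$$
E-e_0=\langle w,Lw\rangle+\tfrac g2\|n-\rho\|_2^2+\tfrac\gamma2\|\Theta\|_2^2+\epsilon D. \tag{13}
$$

For a lower bound, replace $\gamma$ by $\tilde\gamma=\min(\gamma,\gamma_1)$. The constant $\gamma_1$ is chosen so that half of $\langle w,Lw\rangle$ absorbs $C\gamma_1\eta^2$, and we take $\epsilon_0\le\gamma_1/3$. The coefficient of $v^2$ is then at least $(\frac38-\frac\pi9)\tilde\gamma\|\rho\|_2^2\ge\gamma/C$. The term $O(\epsilon\eta)$ is absorbed at a cost $C\epsilon^2$.

Initially $E=e_0+\epsilon a_y+\epsilon h(\mathbf f(0))+O(\epsilon^2)$. Energy conservation thus yields

$$
\eta^2+\gamma v^2\le C_1\epsilon\,\big[h(\mathbf f(0))-h(\mathbf f(t))+\epsilon\big]. \tag{14}
$$

In particular, $\eta$ remains $O(\sqrt\epsilon)$ and the solution exists for all times.

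We need a stronger bound. By reflection symmetry, $W$ is even in each $m_i$. On the unit sphere we can therefore write $W-W(\hat{\mathbf y})=\widetilde W$, a polynomial in $m_x^2$ and $m_z^2$ without a constant term. We assume for now that

$$
\eta^2+\gamma v^2\le C_1\Big(3+2\max_{|\mathbf f|\le1}|\widetilde W(\mathbf f)|\Big)\epsilon^2. \tag{15}
$$

This holds strictly at $t=0$. In Sec. III C we show that it cannot fail before $f_y$ returns to zero.

### B. Elimination of the spatial modes

Under Eq. (15), $\eta=O(\epsilon)$, $\epsilon v=O(\delta)$, $f=1-O(\epsilon)$, and $\|\gamma\Theta\|_2=O(\epsilon)$. Put $\mathbf m=\mathbf f/f$ and $\mathbf b=G\mathbf m$.

Up to a phase, the real and imaginary parts of $\zeta$ are orthogonal vectors whose squared lengths differ by $v$. Hence $\zeta$ is within $O(v+\epsilon^2)$ of a spinor $e(\mathbf m)$. With that accuracy,

$$
(\mathbf m\cdot\mathbf F)\zeta\simeq\zeta,\qquad2\operatorname{Re}\zeta^\dagger F_iF_j\zeta\simeq\delta_{ij}+m_im_j.
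$$

Define real vector fields by $\boldsymbol\sigma+i\boldsymbol\xi=2\zeta^\dagger\mathbf Fw$. Then, in $L^2$,

$$
\mathbf S=\rho\mathbf f+\phi\boldsymbol\sigma+O(\epsilon^2),\qquad n=\rho+\phi\,\mathbf m\cdot\boldsymbol\sigma+O(\delta).
$$

After removing the phase $e^{-i\mu t}$, the GP equations read

$$
i\dot\psi=L\psi+g(n-\rho)\psi+\gamma\Theta\bar\psi+\epsilon(U\mathbf S)\cdot\mathbf F\psi.
$$

Their projection on $\phi$ gives $\dot\zeta=O(\epsilon)$. The remaining part is, in $\Sigma^*$,

$$
i\dot w=Lw+g\,\Pi(\rho\,\mathbf m\cdot\boldsymbol\sigma)\zeta+\gamma\,\Pi(\phi\Theta)\bar\zeta+\epsilon\,\Pi(\phi\mathbf b)\cdot\mathbf F\zeta+O(\delta). \tag{16}
$$

We multiply by $2\zeta^\dagger\mathbf F$. The spin-exchange term vanishes, since $\zeta^\dagger\mathbf F\bar\zeta=-i\bar\zeta\times\bar\zeta=0$. The real part is

$$
-\dot{\boldsymbol\xi}=\mathcal L\boldsymbol\sigma+\epsilon\,\Pi\phi\,[\mathbf b+(\mathbf m\cdot\mathbf b)\mathbf m]+O(\delta),
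$$

where $\mathcal L$ acts as $L_d$ along $\mathbf m$ and as $L$ perpendicular to $\mathbf m$. Inverting $\mathcal L$ gives

$$
\boldsymbol\sigma=\epsilon\boldsymbol\sigma_{\mathbf m}-\mathcal L^{-1}\dot{\boldsymbol\xi}+O(\delta),\qquad\boldsymbol\sigma_{\mathbf m}=-L^{-1}\phi\mathbf b-\nu\mathbf m, \tag{17}
$$

with $\nu=(2L_d^{-1}-L^{-1})\phi\,(\mathbf m\cdot\mathbf b)$.

Only the dipolar interaction exerts a net torque, $\dot{\mathbf f}=\epsilon\int(U\mathbf S)\times\mathbf S$. Expanding it, we obtain

$$
\dot{\mathbf f}=\epsilon\nabla h\times\mathbf f+\epsilon\boldsymbol\Gamma(\boldsymbol\sigma)+O(\epsilon\delta),\qquad\boldsymbol\Gamma(\boldsymbol\sigma)=\int\phi\,[\mathbf b\times\boldsymbol\sigma+(G\boldsymbol\sigma)\times\mathbf m]. \tag{18}
$$

Equation (8) gives $\nabla W=\int\phi\,[GL^{-1}\phi\mathbf b+2\nu\mathbf b]$. The symmetry of $L^{-1}$ gives $\int\phi\mathbf b\times L^{-1}\phi\mathbf b=0$. Together these imply $\boldsymbol\Gamma(\boldsymbol\sigma_{\mathbf m})=-\nabla W\times\mathbf m$.

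The term with $\dot{\boldsymbol\xi}$ is removed by the change of variable

$$
\tilde{\mathbf f}=\mathbf f+\epsilon\boldsymbol\Gamma(\mathcal L^{-1}\boldsymbol\xi)=\mathbf f+O(\epsilon^2).
$$

The dependence of $\boldsymbol\Gamma$ and $\mathcal L$ on $\mathbf m$ contributes only $O(\epsilon^3)$ to the time derivative. We arrive at

$$
\frac{d\tilde{\mathbf f}}{dt}=\nabla H(\tilde{\mathbf f})\times\tilde{\mathbf f}+O(\epsilon\delta),\qquad H=\epsilon h-\epsilon^2\widetilde W. \tag{19}
$$

No nonresonance condition on the excitation frequencies has been used.

### C. Passage near the saddle

Write $H=A_x\alpha_xf_x^2+A_z\alpha_zf_z^2$ with polynomials $\alpha_{x,z}=1+O(\epsilon)$, and set

$$
P,Q=\frac{\sqrt{\alpha_x}\,\tilde f_x}{2\sin\theta_0}\pm\frac{\sqrt{\alpha_z}\,\tilde f_z}{2\cos\theta_0}.
$$

Then $H(\tilde{\mathbf f})=-\lambda\sin2\theta_0\,PQ$, and Eq. (19) gives

$$
P'=-\Lambda P+O(\delta),\qquad Q'=\Lambda Q+O(\delta), \tag{20}
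$$

where $\Lambda=\sin2\theta_0\,(\nabla P\times\nabla Q)\cdot\tilde{\mathbf f}=f_y+O(\epsilon)$.

As a function of $\theta$, $Q(\mathbf m_\theta)$ differs from $q_0$ by $O(\epsilon)$, together with its derivatives. Its zero solves $H(\mathbf m_\theta)=0$. Since $\epsilon\,\partial_\theta h(\mathbf m_\theta)=-\lambda$ at $\theta_0$, this zero is $\theta_*+O(\epsilon^2)$. Therefore

$$
Q(0)=[1+O(\epsilon)]\,q_0(\theta-\theta_*+\theta_0)+O(\epsilon^2). \tag{21}
$$

Consider the box $|P|,|Q|\le\kappa$, $f_y>0$. Since $f=1-O(\epsilon)$, inside it

$$
\Lambda=(1-P^2-Q^2+2PQ\cos2\theta_0)^{1/2}+O(\epsilon). \tag{22}
$$

We fix $\kappa$ so small that $\Lambda\ge\frac12$. By Eq. (20), an orbit can leave only through $Q=\pm\kappa$, and it crosses these faces with nonzero speed.

On bounded intervals of $\tau$, Eq. (18) and Gronwall's inequality show that $\mathbf f$ and $\mathbf f'$ follow Eq. (4) within $O(\epsilon)$. For a sufficiently small constant $\kappa_1$ there are thus two cases.

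(I) If $|\theta-\theta_0|>\kappa_1$, the orbit crosses $f_y=0$ transversally after a bounded interval of $\tau$. Hence $T=[1+O(\epsilon)]T_0(\theta)$, which gives Eq. (11).

(II) If $|\theta-\theta_0|\le\kappa_1$, the orbit is in the box, with $|Q|\le\kappa/4$, at the time $\tau_1$ defined by $\operatorname{sech}\tau_1=\kappa/2$. Suppose it stays there until $\tau_2$. Integrating Eq. (20) forward for $P$ and backward for $Q$ gives

$$
|P|\le\kappa e^{-(\tau-\tau_1)/2}+C\delta,\qquad|Q|\le\kappa e^{-(\tau_2-\tau)/2}+C\delta. \tag{23}
$$

Now $|(PQ)'|\le C\delta(|P|+|Q|)$. If $\tau_2-\tau_1\le1/\delta$, integration shows that $PQ$ changes by $O(\delta)$ between $\tau_1$ and $\tau_2$. If $\tau_2-\tau_1>1/\delta$, Eq. (23) shows directly that $PQ=O(\delta)$ at both times. The change is therefore $O(\delta)$ however long the orbit stays. An exiting orbit consequently has small $P$. It follows the outgoing separatrix and crosses $f_y=0$ transversally after a further bounded interval.

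Bounded intervals also change $PQ$ by $O(\delta)$. In both cases, then, up to the return,

$$
|h(\mathbf f(t))-h(\mathbf f(0))|\le2\epsilon\max|\widetilde W|+O(\delta).
$$

Since $\delta/\epsilon\le\sqrt{\epsilon/3}$, Eq. (14) now gives Eq. (15) with strict inequality for small $\epsilon$. By continuity, Eq. (15) holds until the return, and forever if there is no return.

We can now prove (A). In the interval $|\theta-\theta_0|\le\kappa_1$, the angles whose orbits exit through $Q=\kappa$ and through $Q=-\kappa$ form two disjoint, relatively open sets. By Eqs. (20) and (21), each set contains one endpoint. They cannot cover a connected interval, so some orbit never exits.

For any such orbit, Eq. (23) with $\tau_2\to\infty$ gives $Q=O(\delta)$, and Eq. (20) extends this back to $\tau=0$. Equations (21) and (23) then give Eq. (10). By continuity of the flow, the time spent in the box tends to infinity as $\theta\to\theta_c$.

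### D. Oscillation period

It remains to prove (B) in case (II). Let $I=\int_0^\tau\Lambda\,d\tau$. Suppose that, for an angle $\vartheta=\theta+O(\epsilon)$ and a small number $\beta\ge\epsilon$,

$$
P=e^{-I}p_0(\vartheta)+O(\epsilon),\qquad Q=e^Iq_0(\vartheta)[1+O(\beta)]+O(\epsilon) \tag{24}
$$

until the orbit leaves the box. The SMA orbit starting at $\vartheta$ satisfies these relations without errors, with $\Lambda=f_y$. We compare the two orbits at equal values of $I$.

At $\tau_1$ their values of $I$ differ by $O(\epsilon)$. In the box, Eq. (22) shows that their rates $d\tau/dI=1/\Lambda$ differ by $O(\epsilon+\beta e^I|q_0|)$. We integrate up to the value $I_2\le\lambda T_0(\vartheta)$ at which $e^{I_2}|q_0|=\kappa/2$. The elapsed times differ by $O(\epsilon I_2+\beta)$ and the positions by $O(\beta)$. The remaining bounded interval ends in a transversal crossing and adds $O(\beta)$. Thus

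$$
T(\theta)=[1+O(\epsilon)]\,T_0(\vartheta)+O(\beta/\lambda). \tag{25}
$$

Equation (20) gives $P=e^{-I}P(0)+O(\delta)$ and $Q=e^I[Q(0)+O(\delta)]$. By Eq. (21), Eq. (24) holds with $\vartheta=\theta-\theta_*+\theta_0$ and $\beta=\epsilon+\delta/|\theta-\theta_*|$. This proves (B).

Physically, the nonuniform dipolar field bends the spin texture and deforms the density. This lowers the energy by $\epsilon^2W(\mathbf m)$ and moves the separatrix. The remaining excitations shake the magnetization, but energy conservation prevents them from growing while it waits at the saddle. A small adjustment of the initial angle compensates for their entire future effect on the one unstable direction.

## IV. Suppressing the spatial excitations of the initial state

A sudden tilt leaves free excitations of amplitude $O(\epsilon)$. They interact at a rate that can be comparable to $\lambda$, and we do not exclude several resonant angles within the window of Eq. (10). We now remove these excitations and prove (C). In this section $\gamma$ is fixed, so $\delta=O(\epsilon^2)$.

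### A. Relaxed states

For $m_y\ge-\frac12$, choose spin rotations $R(\mathbf m)$, smooth in $\mathbf m$, that take $\hat{\mathbf y}$ to $\mathbf m$. Up to a phase, a state near $\phi\,e(\mathbf m)$ is uniquely $R(\mathbf m)\Psi$, with

$$
\|\Psi\|_2=1,\qquad f_x[\Psi]=f_z[\Psi]=0,\qquad\langle\phi\,e(\hat{\mathbf y}),\Psi\rangle>0.
$$

These constraints define a smooth manifold near $\phi\,e(\hat{\mathbf y})$. We parametrize it by the projection $Z$ on its tangent space. In spin components along $\hat{\mathbf y}$, that space is $Z_1,Z_0\perp\phi$. Equation (13) gives

$$
\begin{aligned}
E={}&e_0+\epsilon a_y+\epsilon h(\mathbf m)+\langle Z,LZ\rangle+2\int\rho\,[g(\operatorname{Re}Z_1)^2+\gamma|Z_{-1}|^2]\\
&+\epsilon\int\phi\,\boldsymbol\sigma\cdot G\mathbf m+O(\|Z\|^3+\epsilon\|Z\|^2).
\end{aligned}\tag{26}
$$

Here $\boldsymbol\sigma$ has the component $2\operatorname{Re}Z_1$ along $\mathbf m$ and the transverse components $\sqrt2(\operatorname{Re}Z_0,\operatorname{Im}Z_0)$.

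The quadratic form is at least $\|Z\|^2/C$. By the implicit function theorem there is a unique local minimum $Z_\epsilon(\mathbf m)=O(\epsilon)$, smooth in $\mathbf m$ and $\epsilon$. We call it the relaxed state, and take $\psi_\theta$ to be the relaxed state at $\mathbf m_\theta$.

In the coordinates $\mathbf m$ and $u=Z-Z_\epsilon(\mathbf m)$, completing the square in Eq. (26) gives

$$
E(\mathbf m,0)=\text{const}+H(\mathbf m)+O(\epsilon^3),\qquad E(\mathbf m,u)-E(\mathbf m,0)\ge\|u\|^2/C.
$$

At fixed $\gamma$ we have $\tilde{\mathbf f}=\mathbf m+O(\epsilon^2)$, so by Sec. III C, $H(\mathbf m)$ changes by $O(\epsilon^3)$. Since $u(0)=0$, energy conservation implies, up to the return,

$$
\|u(t)\|\le C\epsilon^{3/2}. \tag{27}
$$

### B. Sensitivity of the spatial modes

Let $(\mathbf m,u)\mapsto(\mathbf m_t,u_t)$ be the GP flow for $0\le t\le1$. It is smooth in $(\mathbf m,u,\epsilon)$. At $\epsilon=0$, spin rotation symmetry makes $\mathbf m_t=\mathbf m$ and makes $u_t$ and $E$ independent of $\mathbf m$. Hence $\mathbf m_t-\mathbf m$, $\partial_{\mathbf m}u_t$, and $\partial_{\mathbf m}E$ are $O(\epsilon)$, together with their derivatives in $\mathbf m$ and $u$.

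We first show that $u_t(\mathbf m,0)=O(\epsilon^2)$. By the Lagrange multiplier rule, a relaxed state is stationary for $E-\mathbf B\cdot\mathbf f$, with a uniform field $\mathbf B=O(\epsilon)$. Let $\Phi_{\epsilon,\mathbf B}$ be the time-$t$ flow of this energy. The difference $\Phi_{\epsilon,\mathbf B}-e^{it\mathbf B\cdot\mathbf F}\Phi_{\epsilon,0}$ vanishes when $\epsilon=0$ and when $\mathbf B=0$, so it is $O(\epsilon B)$.

At zero field, the relaxed state therefore evolves by a phase and a spin rotation through an angle $O(\epsilon)$, up to $O(\epsilon^2)$. Such a rotation moves $\mathbf m$ by $O(\epsilon)$ and rotates $\Psi$ about $\hat{\mathbf y}$ by $O(\epsilon)$. Both $Z_\epsilon(\mathbf m)$ and $Z$ change by $O(\epsilon^2)$, which proves the claim. By smoothness, $\partial_{\mathbf m}u_t=O(\epsilon^2+\epsilon\|u\|)$.

Next, let $|\cdot|_{\mathbf m}$ be the norm defined by the Hessian $\partial_u^2E(\mathbf m,0)$. We differentiate $E(\mathbf m_t,u_t)=E(\mathbf m,u)$ twice in $u$ at $u=0$. Each term containing a derivative of $\mathbf m_t$ also contains an $\mathbf m$ derivative of $E$, and is $O(\epsilon^2)$. The term containing $\partial_uE(\mathbf m_t,u_t)$ is $O(\epsilon^2)$ by the claim. Thus $\partial_uu_t$ has norm $1+O(\epsilon^2)$ from $|\cdot|_{\mathbf m}$ to $|\cdot|_{\mathbf m_t}$. In the region (27), its norm is $1+O(\epsilon^{3/2})$.

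Choose a resonant angle $\theta_c$, and let $\Delta$ denote the difference between the orbits starting at $\theta$ and at $\theta_c$. While $|\Delta\mathbf m|=O(\epsilon)$, the Hessian norms at points between the two orbits agree to relative order $\epsilon^2$. Using the norm on the resonant orbit, the mean value theorem gives, for integer $j$,

$$
|\Delta u(j+t)|\le(1+C\epsilon^{3/2})|\Delta u(j)|+C\epsilon^2|\Delta\mathbf m(j)|.
$$

Each step has length $\lambda\propto\epsilon$ in $\tau$, so the growth rate in $\tau$ is only $O(\sqrt\epsilon)$. Summing the geometric series, with $\Delta u(0)=0$, yields

$$
\|\Delta u(\tau)\|\le C\epsilon\sup_{s\le\tau}e^{(\tau-s)/8}|\Delta\mathbf m(s)|. \tag{28}
$$

### C. Line shape

Put $d=\theta-\theta_c$. For $|d|\ge\epsilon$, Eq. (12) follows from (A) and (B), because replacing $\theta_*$ by $\theta_c$ changes $\lambda T_0$ by $O(\epsilon^2/|d|)$. We therefore take $0<|d|<\epsilon$.

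The exact velocity $\mathbf m'$ is a smooth function of $(\mathbf m,u,\epsilon)$ that reduces to Eq. (4) at $u=0$, $\epsilon=0$. We evaluate $p$ and $q$ at $\mathbf m$. On the resonant orbit $q_c=O(\epsilon)$ at all times, so

$$
\begin{aligned}
\Delta q'&=m_y\Delta q+O(\epsilon|\Delta\mathbf m|+\|\Delta u\|),\\
\Delta p'&=-m_y\Delta p-p_c\Delta m_y+O(\epsilon|\Delta\mathbf m|+\|\Delta u\|).
\end{aligned}\tag{29}
$$

On $[0,\tau_1]$, Gronwall's inequality and Eq. (28) give $|\Delta\mathbf m|\le C|d|$ and $\Delta q=[1+O(\epsilon)]\,e^Id/\sin2\theta_0$.

In the box, $|\Delta\mathbf m|\le C(|\Delta p|+|\Delta q|)$. For small $\kappa$ we also have $|p_c\Delta m_y|\le(|\Delta p|+|\Delta q|)/8$. With a suitable constant $C_2\ge1$, the inequalities

$$
|\Delta p|\le C_2|\Delta q|,\qquad\Delta q'/\Delta q\ge\tfrac14 \tag{30}
$$

hold strictly at $\tau_1$.

They persist as long as $|\Delta q|\le\epsilon$. Indeed, while they hold, $|\Delta\mathbf m(s)|\le Ce^{-(\tau-s)/4}|\Delta q(\tau)|$ for $s\le\tau$, and Eq. (28) gives $\|\Delta u\|\le C\epsilon|\Delta q|$. Equation (29) then gives

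$$
\Delta q'/\Delta q=\Lambda+O(\epsilon)>\tfrac14. \tag{31}
$$

It also gives $|\Delta p|'\le[-\frac14+O(\epsilon)]|\Delta p|<0$ whenever $|\Delta p|=C_2|\Delta q|$. Neither inequality in Eq. (30) can therefore be the first to fail.

Hence there is a first time $\tau_3\ge\tau_1$ with $|\Delta q|\ge\epsilon$. It satisfies $\tau_3\le C\ln(1/|d|)$ and $|\Delta q(\tau_3)|\le C\epsilon$. Since $Q=O(\epsilon^2)$ on the resonant orbit, the other orbit has $Q(\tau_3)=\Delta q(\tau_3)+O(\epsilon^2)$. Define $\vartheta$ by $q_0(\vartheta)=e^{-I(\tau_3)}Q(\tau_3)$. Then $\vartheta-\theta_0=O(\epsilon)$, and integration of Eq. (31) gives

$$
\ln|\vartheta-\theta_0|=[1+O(\epsilon)]\ln|d|.
$$

Equation (24) holds for this $\vartheta$ with $\beta=\epsilon$. Before $\tau_3$, both $Q$ and $e^Iq_0(\vartheta)$ are $O(\epsilon)$. After $\tau_3$, Eq. (20) gives $Q=e^{I-I(\tau_3)}[Q(\tau_3)+O(\epsilon^2)]$. Equations (25) and (5) now yield

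$$
T(\theta)=\frac2\lambda\,[1+O(\epsilon)]\ln\frac{4\sin2\theta_0}{|\theta-\theta_c|},\qquad0<|\theta-\theta_c|<\epsilon. \tag{32}
$$

The period is finite for every $\theta\ne\theta_c$, and (C) is proved.

## V. Resonance shift with a large number of atoms

Functions with different reflection parities do not mix in Eq. (7). The difference in Eq. (9) is therefore, exactly,

$$
\begin{aligned}
W(\mathbf m_{\theta_0})-W(\hat{\mathbf y})={}&\tfrac14\sin^22\theta_0\,\chi_s[G_{xx}-G_{zz}]+\cos^22\theta_0\,\chi_s[G_{xz}]\\
&-\cos^2\theta_0\,\chi_s[G_{xy}]-\sin^2\theta_0\,\chi_s[G_{yz}]\\
&+\chi_d[\sin^2\theta_0\,G_{xx}+\cos^2\theta_0\,G_{zz}]\\
&+\sin^22\theta_0\,\chi_d[G_{xz}]-\chi_d[G_{yy}].
\end{aligned}\tag{33}
$$

We evaluate it for $\omega_x\ll\omega_y<\omega_z$, to leading order in the Thomas-Fermi and long-cloud approximations. These two approximations enter only this example. Let $R_i$ be the cloud radii, $\rho_0$ the peak density, and $X=x/R_x$.

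The identity $\langle\phi s,L\phi s\rangle=\frac12\int\rho|\nabla s|^2$ gives

$$
\chi_s[b]=\max_s\int\rho\,\big[(b-\langle b\rangle)s-\tfrac14|\nabla s|^2\big],\qquad\langle b\rangle=\int\rho b.
$$

Textures that depend only on $x$ contribute at order $\rho_0^2R_x^2$. Transverse textures contribute at order $\rho_0^2R_y^2$, and the density terms at order $\rho_0^2/\mu$. The off-diagonal elements of $G$ average to zero over a cross section, so the first term of Eq. (33) dominates.

All cross sections are similar ellipses. The density-weighted average of $b=\frac12\sin2\theta_0\,(G_{xx}-G_{zz})$ over a cross section is thus proportional to the central density $\rho_0(1-X^2)$. Its normalization follows from $\epsilon\langle b\rangle=-\lambda$. With the line density $n_1=15(1-X^2)^2/(16R_x)$, this gives

$$
\epsilon(b-\langle b\rangle)=-\tfrac\lambda6(1-7X^2).
$$

An integration by parts solves the one-dimensional maximization,

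$$
\epsilon^2\chi_s[b]=\lambda^2\int\frac{j^2}{n_1}\,dx,\qquad j=\int_{-R_x}^xn_1\frac{1-7X^2}{6}\,dx=\frac5{32}X(1-X^2)^3.
$$

Using $\int_{-1}^1X^2(1-X^2)^4dX=256/3465$ and restoring units, with $\lambda$ a rate, we find

$$
\theta_*-\theta_0\simeq-\frac4{2079}\frac{MR_x^2\lambda}{\hbar}. \tag{34}
$$

For $^{87}$Rb with $R_x=20\ \mu$m and $\lambda=5\ \mathrm s^{-1}$, this is about $-0.3^\circ$. The sign agrees with the displacement reported in Ref. [6], although that trap is not elongated enough for a quantitative comparison.

The results also apply to the average Hamiltonian of the rapid $\pi_x$ pulse sequence proposed in Ref. [6] to cancel a stray field. Beyond the SMA, these pulses reverse the couplings $U_{xy}$ and $U_{xz}$, which then average to zero. Our proofs use only the boundedness, symmetry, reflection parities, and diagonal elements of the convolution $U$. Results (A)–(C) thus hold for the averaged equations, with $G_{xy}=G_{xz}=0$ in Eq. (33). Equation (34) is unchanged.

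## VI. Conclusion

We have proved that the zero-field magnetization resonance is an exact feature of the three-dimensional GP equations for a weakly dipolar ferromagnetic spin-1 condensate. Spatial excitations move the resonance by the amount in Eq. (9), and the divergence remains. For relaxed initial states there is a single resonant angle, with a logarithmic line shape down to arbitrarily small detuning.

We have not computed the threshold $\epsilon_0$, so the proof does not certify a particular set of experimental parameters. The results concern the first return of the magnetization in mean field theory. Later returns, possible fine structure after a sudden tilt, and quantum fluctuations beyond the SMA remain to be studied.

## Appendix: Regularity of the Gross-Pitaevskii flow

For the trapped scalar dipolar equation, Ref. [16] proves local existence and uniqueness in $\Sigma$, with conservation of norm and energy. The solution is the fixed point of the Duhamel map in the space where $\psi$, $\nabla\psi$, and $\mathbf r\psi$ belong to $C_tL^2\cap L_t^{8/3}L^4$.

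The same argument applies to Eq. (1). Up to complex conjugation, every nonlinear term has the form $\psi_3\,\mathcal U(\psi_1\psi_2)$, where $\mathcal U$ is a constant or an element of $U$. Since $\mathcal U$ is bounded on $L^2$,

$$
\|\psi_3\,\mathcal U(\psi_1\psi_2)\|_{4/3}\le C\|\psi_1\|_4\|\psi_2\|_4\|\psi_3\|_4.
$$

Gradients commute with $\mathcal U$, and the weight $\mathbf r$ is placed on $\psi_3$. The two factors carrying neither are bounded through $\Sigma\subset L^4$. On an interval of length $t_0$, the dual Strichartz norm $L_t^{8/5}L^{4/3}$ then gains a factor $t_0^{1/4}$. The map is a contraction for a time $t_0$ that depends only on bounds for $\|\psi(0)\|$ and the couplings. A uniform field adds a bounded linear term.

The Duhamel map is a real polynomial in $\psi$, the initial state, $\epsilon$, and $\mathbf B$. Its fixed point is therefore smooth in the last three, with derivatives bounded uniformly in $t\le t_0$. Finitely many iterations give the smoothness used in Sec. IV, for $t\le1$ near the polarized ground states. Finally, $L^{4/3}\subset\Sigma^*$ implies $\psi\in C^1_t\Sigma^*$, which justifies the time derivatives in Sec. III B.

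## References

[1] T. Lahaye, C. Menotti, L. Santos, M. Lewenstein, and T. Pfau, Rep. Prog. Phys. **72**, 126401 (2009).

[2] D. M. Stamper-Kurn and M. Ueda, Rev. Mod. Phys. **85**, 1191 (2013).

[3] B. Pasquiou *et al.*, Phys. Rev. Lett. **106**, 255303 (2011).

[4] S. Yi, L. You, and H. Pu, Phys. Rev. Lett. **93**, 040403 (2004).

[5] Y. Huang, Y. Zhang, R. Lü, X. Wang, and S. Yi, Phys. Rev. A **86**, 043625 (2012).

[6] W. Zhang, S. Yi, M. S. Chapman, and J. Q. You, Phys. Rev. A **92**, 023615 (2015).

[7] S.-H. Shinn, D. Braun, and U. R. Fischer, arXiv:2002.08723.

[8] J. Jie *et al.*, arXiv:2008.05118; arXiv:2301.06461.

[9] W. Wills, D. Blume, and Q. Guan, arXiv:2604.16732.

[10] J. L. Marzuola and M. I. Weinstein, arXiv:0912.1706; R. H. Goodman, J. L. Marzuola, and M. I. Weinstein, arXiv:1311.6715.

[11] K. Nakanishi, arXiv:1603.02361.

[12] N. Lu and C. Zeng, arXiv:1012.0079; K. U. Kristiansen and C. Wulff, arXiv:1208.4219.

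[13] T. Ważewski, Ann. Soc. Polon. Math. **20**, 279 (1947).

[14] D. A. Garanin and H. Kachkachi, Phys. Rev. Lett. **90**, 065504 (2003).

[15] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[16] R. Carles, P. A. Markowich, and C. Sparber, Nonlinearity **21**, 2569 (2008).
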